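\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Essential conformal groups of closed simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal group of a pseudo-Riemannian manifold is essential if it preserves no metric in the conformal class. We show that, for all $p,q\geq3$, the manifold $S^3\times S^{p+q-3}$ carries real-analytic metrics of signature $(p,q)$ with essential conformal group and nowhere vanishing Weyl tensor. The pseudo-Riemannian Lichnerowicz conjecture thus fails even for simply connected analytic manifolds. The full conformal groups of these metrics are computed. Simply connected counterexamples to the CR version of the conjecture are obtained in every Levi signature $(p,q)$ with $p,q\geq2$.
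\end{abstract}

\maketitle

\section{Introduction}

Closed manifolds with essential symmetries tend to be rare. Lichnerowicz conjectured, and Ferrand~\cite{Ferrand} and Obata~\cite{Obata} proved, that the round sphere is the only closed conformal Riemannian manifold with an essential conformal group. Related theorems hold in CR geometry~\cite{Schoen} and in c-projective geometry~\cite{BMR}. D'Ambra and Gromov~\cite{DG} asked whether, in arbitrary signature, a closed manifold with an essential conformal group has to be conformally flat. The affirmative statement is known as the pseudo-Riemannian Lichnerowicz conjecture.

The simplest source of essential transformations is a homothety with a fixed point. Consider $\RR^{r,s}$, $r,s\geq1$, with the quadratic form $\langle y,y\rangle=2y_+y_-+\langle y',y'\rangle$. The maps
\begin{equation}\label{eqn:At}
	A_t(y_+,y_-,y')=(y_+,\ e^{-2t}y_-,\ e^{-t}y')
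\end{equation}
multiply the flat metric by $e^{-2t}$ and fix the $y_+$-axis pointwise. They commute with $y\mapsto 2y$, and so they descend to the Hopf manifold
\begin{equation}\label{eqn:hopf}
	(\RR^{r,s}\setminus\{0\})/(y\sim2y)\ \cong\ S^1\times S^{r+s-1}\,,
\end{equation}
where they form an essential conformal flow. This manifold is conformally flat. Frances~\cite{Frances} found curved versions of it, and thereby disproved the conjecture outside the Riemannian and Lorentzian signatures.

The fundamental group plays a visible role in~\eqref{eqn:hopf}. The flow is homothetic for local metrics that differ by constant factors. On a closed simply connected manifold such metrics could be glued into a global one, whose finite volume would rule out proper homotheties.

In the present paper we ask whether the conjecture survives for simply connected manifolds. It then asserts that, for $p,q\geq2$, the only example is the M\"obius space $S^p\times S^q$. The question is especially natural for analytic metrics, where simple connectedness is known to restrict transformation groups severely~\cite{DAmbra,Gromov,MP}. We show that the answer is negative.

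\subsection{Preliminaries}

Manifolds are connected, and ``analytic'' means real-analytic.

\begin{definition}
	A diffeomorphism $f$ of $(M,g)$ is \emph{conformal} if $f^*g=e^{2\phi}g$ for a function $\phi$. A subgroup of the conformal group $\Conf(M,g)$ is \emph{essential} if it preserves no metric conformal to~$g$.
\end{definition}

\begin{definition}
	A group of automorphisms of a Levi non-degenerate CR manifold is \emph{essential} if it preserves no contact form defining the CR distribution.
\end{definition}

\noindent In both cases a group is essential as soon as one of its elements has a fixed point at which it rescales the metric, or the contact form, by a positive factor other than~$1$. Indeed, at a fixed point this factor does not depend on the choice of the metric or the form.

The earlier results closest to ours are the following.

\begin{fact}\label{fct:known}~
	\begin{enumerate}
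		\item[(i)] \textup{(Melnick and Pecastaing \cite{MP})} The conformal group of a closed, simply connected, analytic Lorentzian manifold is compact. In particular, it is not essential.
		\item[(ii)] \textup{(Frances \cite{Frances})} For $p,q\geq2$, there are analytic metrics of signature $(p,q)$ on $S^1\times S^{p+q-1}$ that are not conformally flat and have an essential conformal group.
		\item[(iii)] \textup{(Case, Curry and Matveev \cite{CCM})} For $p,q\geq2$, there are closed CR manifolds of Levi signature $(p,q)$ that are not locally flat and admit an essential flow.
	\end{enumerate}
\end{fact}

\noindent Two comments may help to place our results.
\begin{itemize}
	\item The examples in (ii) and (iii), like the later ones of Cort\'es and Leistner~\cite{CL}, are quotients by infinite groups of dilations. We know of no earlier counterexample with finite fundamental group.
	\item Part (i) extends a theorem of D'Ambra~\cite{DAmbra} on isometry groups. In higher signature, the isometry group of a closed simply connected analytic manifold can be non-compact, but by Gromov~\cite{Gromov} it contains no non-compact semisimple subgroup.
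\end{itemize}

We obtain four theorems. The first one answers the question above.

\begin{theorem}\label{thm:main}
	Let $p,q\geq3$. To every analytic Riemannian metric $h$ of area $4\pi$ on the oriented sphere $S^2$ one can associate an analytic metric $g_h$ of signature $(p,q)$ on $M=S^3\times S^{p+q-3}$ such that
	\begin{enumerate}
		\item[(i)] the Weyl tensor of $g_h$ vanishes nowhere;
		\item[(ii)] $g_h$ admits an essential conformal flow, and a faithful essential conformal action of $O(p-2,q-2)$.
	\end{enumerate}
\end{theorem}

\noindent In fact, no hypothesis on the fundamental group can save the conjecture in general signature.

\begin{theorem}\label{thm:pi1}
	Let $p,q\geq5$. Every finitely presented group is the fundamental group of a closed analytic manifold of signature $(p,q)$ that admits an essential conformal flow and has no non-empty conformally flat open subset.
\end{theorem}

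\noindent Next, we determine the full conformal groups of the metrics $g_h$. We denote by $\Iso^+$ the group of orientation-preserving isometries.

\begin{theorem}\label{thm:group}
	For the metrics of Theorem~\ref{thm:main} there is an exact sequence
	\[
		1\longrightarrow S^1\times O(p-2,q-2)\longrightarrow\Conf(M,g_h)\longrightarrow\Iso^+(S^2,h)\longrightarrow1\,.
	\]
	If $g_h$ and $g_{h'}$ are conformally diffeomorphic, then $h$ and $h'$ are isometric. In particular, the conformal structures of Theorem~\ref{thm:main} form an infinite-dimensional family.
\end{theorem}

\noindent The last theorem concerns CR manifolds.

\begin{theorem}\label{thm:CR}
	Let $p,q\geq2$. Then $S^3\times S^{2(p+q)-2}$ is diffeomorphic to an analytic real hypersurface of Levi signature $(p,q)$ in a compact complex manifold, which admits an essential flow of CR automorphisms and has no non-empty CR flat open subset.
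\end{theorem}

The sections are organised as follows. Section~\ref{sec:method} describes the construction. Its curvature is computed in Section~\ref{sec:curvature}, which proves Theorems~\ref{thm:main} and~\ref{thm:pi1}. Theorems~\ref{thm:group} and~\ref{thm:CR} are proved in Sections~\ref{sec:group} and~\ref{sec:CR}, respectively.

\section{Method for Theorems~\ref{thm:main}, \ref{thm:pi1} and~\ref{thm:group}}\label{sec:method}

Our construction resembles the treatment of K\"ahler surfaces of degenerate type by Manno, Schumm and Vollmer~\cite[Proposition~1]{MSV}. Those metrics are built from a surface metric $h$ and a 1-form $\theta$ whose differential is, up to sign, the area form of~$h$. Their c-projective symmetries are found by extending homotheties of a lower-dimensional metric to the total space, and by showing that all symmetries are such extensions. Theorem~\ref{thm:group} follows the same scheme, for metrics that involve a similar pair $(h,\theta)$. We take the homotheties from an additional flat factor, and we let $\theta$ act on this factor by dilations.

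Three further ingredients are borrowed. Compactness is achieved through a quotient by dilations, as in~\cite{Frances}. The base directions are made isotropic by the Riemann extension of Patterson and Walker~\cite{PW}; see~\cite{HSSTZ} for its relation to projective and conformal geometry. Finally, the circle of a Hopf manifold is turned into a fibre of $S^3\to S^2$, in the spirit of Calabi and Eckmann~\cite{CE}.

We fix the following data:
\begin{itemize}
	\item a closed Riemannian manifold $(B,h)$ of dimension $m\geq2$, with Levi-Civita connection $\nabla$ and Christoffel symbols $\Gamma^l_{ij}$ in local coordinates $x^i$;
	\item a principal bundle $P\to B$ with group $\RR/4\pi\ZZ$, and a connection form $\theta$ on it, whose curvature $d\theta$ is the pull-back of a 2-form $\Omega$ on $B$;
	\item the space $E=\RR^{r,s}$, $r,s\geq1$, with its form $\langle\cdot,\cdot\rangle$ and an auxiliary Euclidean norm.
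\end{itemize}
Put $k=r+s$ and $n=2m+k$. Tensors on $B$ are identified with their pull-backs, and repeated indices are summed. On the manifold
\[
	N=\{(z,w,y)\ :\ z\in P_x,\ w\in T_x^*B\text{ for some }x\in B,\ y\in E,\ (w,y)\neq0\}
\]
we consider the symmetric tensor
\begin{equation}\label{eqn:G}
	G=2\,\big(dw_i-\Gamma^l_{ij}w_l\,dx^j+2w_i\,\theta\big)\,dx^i+\langle dy+y\,\theta,\ dy+y\,\theta\rangle\,.
\end{equation}
It does not depend on the coordinates, since $dw_i-\Gamma^l_{ij}w_l\,dx^j$ are the components of the covariant differential of~$w$. We also need the flow
\[
	\Phi_t(z,w,y)=(z\cdot t,\ e^{-2t}w,\ e^{-t}y)\,,\qquad\text{which satisfies}\quad\Phi_t^*G=e^{-2t}G\,.
\]
Let $M\subset N$ be the sphere bundle $|w|^2+|y|^2=1$ over $P$. It is a closed manifold of dimension~$n$. Let $g$ be the restriction of $G$ to $M$.

If $h$ and $\Omega$ are analytic, then so is $(M,g)$. Indeed, $\Omega$ has local analytic primitives $\tau$, and each of them is locally of the form $\sigma^*\theta$ for a section $\sigma$ of $P$. The transition functions between these sections have analytic differentials. They make $P$ and $\theta$ analytic.

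\begin{lemma}\label{la:quotient}
	The tensor $g$ is a metric of signature $(m+r,m+s)$. Every orbit of $\Phi$ meets $M$ exactly once. The resulting retraction $\kappa\colon N\to M$, $\kappa(\nu)=\Phi_{\psi(\nu)}(\nu)$, satisfies $\kappa^*g=e^{-2\psi}G$.
\end{lemma}
\begin{proof}
	Let $\xi$ be the generator of $\Phi$, so that $\theta(\xi)=1$. The $n$ one-forms
	\[
		dx^i\,,\qquad dw_i-\Gamma^l_{ij}w_l\,dx^j+2w_i\theta\,,\qquad dy^a+y^a\theta
	\]
	are linearly independent and annihilate $\xi$. Hence $\xi$ spans the kernel of $G$, and $G$ has signature $(m+r,m+s)$ on every hyperplane transverse to~$\xi$.

	Along an orbit, $|w|^2+|y|^2$ decreases from $\infty$ to $0$ with negative derivative. So the orbit meets $M$ once and transversally, and $\psi$ is smooth. The last claim follows from $\Phi_t^*G=e^{-2t}G$, because the term $d\psi\otimes\xi$ in $d\kappa$ takes values in the kernel of $G$.
\end{proof}

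\begin{proposition}\label{prop:extension}~

	\noindent(i) Every homothety $\lambda A$ of $E$, with $\lambda>0$ and $A\in O(E)$, extends to a conformal transformation of $(M,g)$. This yields a faithful action of $(\RR_{>0}/e^{4\pi\ZZ})\times O(E)\cong S^1\times O(r,s)$.

	\noindent(ii) Every automorphism of $(P,\theta)$ that covers an isometry of $h$ extends to a conformal transformation of $(M,g)$ covering the same isometry.

	\noindent(iii) The extension of the flow~\eqref{eqn:At} is essential, and so is the action of $O(E)$.
\end{proposition}
\begin{proof}
	Let $F$ be a diffeomorphism of $N$ that commutes with $\Phi$ and satisfies $F^*G=\lambda^2G$. It induces the diffeomorphism $f=\kappa\circ F|_M$ of the orbit space $M$, and Lemma~\ref{la:quotient} gives
	\begin{equation}\label{eqn:factor}
		f^*g=\lambda^2e^{-2\psi\circ F}g\,.
	\end{equation}
	For (i) we take
	\begin{equation}\label{eqn:lift}
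		F(z,w,y)=(z,\ \lambda^2w,\ \lambda Ay)\,.
	\end{equation}
	Since $z\cdot t=z$ only for $t\in4\pi\ZZ$, this map preserves each orbit if and only if $\lambda\in e^{4\pi\ZZ}$ and $A=\mathrm{Id}$. For (ii) we let the automorphism act on $z$, let the isometry act on $w$, and leave $y$ unchanged.

	For (iii), choose a point $(z,0,y)\in M$ with $y$ on the $y_+$-axis. The map~\eqref{eqn:lift} with $\lambda A=A_t$ has $\lambda=e^{-t}$ and fixes this point. By~\eqref{eqn:factor}, the conformal factor there is $e^{-2t}$, so the flow is essential. Moreover, $e^{4\pi}A_{4\pi}$ belongs to $O(E)$, and by (i) it acts on $M$ in the same way as $A_{4\pi}$.
\end{proof}

\begin{example}
	Let $h$ be the unit round metric on $S^2$. Let $P=SU(2)$, with left-invariant forms satisfying
	$d\sigma_1=\sigma_2\wedge\theta$, $d\sigma_2=\theta\wedge\sigma_1$ and $d\theta=\sigma_1\wedge\sigma_2$.
	For $E=\RR^{1,1}$ and $w=w_1\sigma_1+w_2\sigma_2$, the metric $g$ is the restriction of
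	\[
		2\big(dw_1+(2w_1+w_2)\theta\big)\sigma_1+2\big(dw_2+(2w_2-w_1)\theta\big)\sigma_2+2(dy_++y_+\theta)(dy_-+y_-\theta)
	\]
	to $S^3\times S^3\subset SU(2)\times\RR^4$. It has signature $(3,3)$.
\end{example}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:pi1} (curvature)}\label{sec:curvature}

We first prove an auxiliary result, which recovers the curvature of $\theta$ from the Weyl tensor $W$ of~$g$. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. We view $W$ as a $(1,3)$-tensor, so that it is conformally invariant. Let $\varpi\colon M\to B$ be the projection, and let $\cF=\ker\varpi_*$.

\begin{proposition}\label{prop:weyl}~

	\noindent(i) We have $\varpi_*\big(W(X,Y)Z\big)=\overline W(\varpi_*X,\varpi_*Y)\varpi_*Z$, where $\overline W$ is the tensor on $B$ given by
	\begin{equation}\label{eqn:Wbar}
	\begin{aligned}
		\overline W(X,Y)Z&=R^h(X,Y)Z-\tfrac2{n-2}\big(\Ric^h(Y,Z)X-\Ric^h(X,Z)Y\big)\\
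		&\quad-\Omega(X,Y)Z-\tfrac12\Omega(X,Z)Y+\tfrac12\Omega(Y,Z)X\,.
	\end{aligned}
	\end{equation}

	\noindent(ii) The endomorphism $\overline W(X,Y)$ has trace $-(m+1)\,\Omega(X,Y)$. In particular, $W\neq0$ over every point at which $\Omega\ne0$.

	\noindent(iii) For tangent vectors $X,Y,X',Y'$ at a point of $M$,
	\[
		\tr\big(W(X,Y)W(X',Y')\big)=2\tr\big(\overline W(\varpi_*X,\varpi_*Y)\,\overline W(\varpi_*X',\varpi_*Y')\big)\,.
	\]
\end{proposition}

\subsection{A local form of the metric}\label{sec:local}

Let $\sigma$ be a section of $P$ over a coordinate ball $U\subset B$. Put $\tau=\sigma^*\theta$, so that $d\tau=\Omega$. The hypersurface
\[
	N_\sigma=\{(\sigma(x),w,y)\in N\}\cong U\times(\RR^{m+k}\setminus\{0\})
\]
is transverse to $\Phi$. The map $\kappa\colon N_\sigma\to\varpi^{-1}(U)$ is a covering, with deck group generated by $\Phi_{4\pi}$. By Lemma~\ref{la:quotient} it is conformal for the metric $g_\tau=G|_{N_\sigma}$, which is obtained from~\eqref{eqn:G} by replacing $\theta$ with $\tau$. We may therefore compute with $g_\tau$.

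Define a torsion-free connection $\hat\nabla$ and a symmetric tensor $S$ on $U$ by
\[
	\hat\Gamma^l_{ij}=\Gamma^l_{ij}-\delta^l_i\tau_j-\delta^l_j\tau_i\,,\qquad
	S_{ij}=-\tfrac12(\nabla_i\tau_j+\nabla_j\tau_i)-\tau_i\tau_j\,.
\]
Note that $\hat\nabla$ and $\nabla$ have the same unparametrised geodesics. With $Q=\langle y,y\rangle$ we have
\[
	g_\tau=2\,dw_i\,dx^i-2\hat\Gamma^l_{ij}w_l\,dx^idx^j+\langle dy,dy\rangle+dQ\,\tau+Q\,\tau^2\,.
\]
The substitution $u_i=w_i+\frac12Q\tau_i$ turns this into
\begin{equation}\label{eqn:walker}
	g_\tau=2\,du_i\,dx^i+\langle dy,dy\rangle+\big(Q\,S_{ij}-2\hat\Gamma^l_{ij}u_l\big)\,dx^idx^j\,.
\end{equation}
From now on we use the coordinates $(x,u,y)$. In them, $N_\sigma$ is given by $(u,y)\neq0$, and the map~\eqref{eqn:lift} reads $(x,u,y)\mapsto(x,\lambda^2u,\lambda Ay)$.

Let $D$ be the Levi-Civita connection of $g_\tau$. The gradient of $x^l$ is $\del_{u_l}$. The gradient of a linear function on $E$ is the corresponding constant vector field on $E$. The Hessian of a function is half the Lie derivative of the metric along its gradient, so~\eqref{eqn:walker} yields
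\begin{equation}\label{eqn:hessians}
	D\,dx^l=-\hat\Gamma^l_{ij}\,dx^idx^j\,,\qquad D\,dy^a=y^aS\,.
\end{equation}
The first equation says that the projection $(N_\sigma,D)\to(U,\hat\nabla)$, which we also denote by $\varpi$, is an affine map.

\subsection{Proof of Proposition~\ref{prop:weyl}}

Let $R$ and $\hat R$ be the curvature tensors of $D$ and $\hat\nabla$. The Ricci identity, applied to~\eqref{eqn:hessians}, gives
\begin{align}
	\varpi_*\big(R(X,Y)Z\big)&=\hat R(\varpi_*X,\varpi_*Y)\varpi_*Z\,,\label{eqn:Rx}\\
	dy^a\big(R(X,Y)Z\big)&=dy^a(Y)S(X,Z)-dy^a(X)S(Y,Z)-y^aC(X,Y,Z)\,.\label{eqn:Ry}
\end{align}
Here $C(X,Y,Z)=(\hat\nabla_XS)(Y,Z)-(\hat\nabla_YS)(X,Z)$ is a tensor on $U$. The usual formula for a projective change of connection reads, in our notation,
\begin{equation}\label{eqn:Rhat}
	\hat R(X,Y)Z=R^h(X,Y)Z-\Omega(X,Y)Z+(S-\tfrac12\Omega)(X,Z)\,Y-(S-\tfrac12\Omega)(Y,Z)\,X\,.
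\end{equation}
Thus the symmetric part of the Ricci tensor $\widehat{\Ric}$ of $\hat\nabla$ is $\Ric^h-(m-1)S$.

We now compute the Ricci tensor of $g_\tau$,
\[
	\Ric(Y,Z)=dx^i\big(R(\del_{x^i},Y)Z\big)+du_i\big(R(\del_{u_i},Y)Z\big)+dy^a\big(R(\del_{y^a},Y)Z\big)\,.
\]
By~\eqref{eqn:Rx} the first term is $\widehat{\Ric}(Y,Z)$, and by~\eqref{eqn:Ry} the third is $-kS(Y,Z)$. For the second, let $e_i$ be the gradient of $u_i$, which projects to $\del_{x^i}$. The symmetries of $R$ give
\[
	g_\tau\big(R(\del_{u_i},Y)Z,e_i\big)=g_\tau\big(R(e_i,Z)Y,\del_{u_i}\big)=dx^i\big(R(e_i,Z)Y\big)=\widehat{\Ric}(Z,Y)\,.
\]
Since $2(m-1)+k=n-2$, we arrive at $\Ric=2\Ric^h-(n-2)S$. The forms $dx^i$ span a totally isotropic subspace, so the scalar curvature vanishes. The Schouten tensor is therefore
\[
	\sP=\tfrac2{n-2}\Ric^h-S\,.
\]
The associated endomorphism $\sP^\sharp$ takes values in $\cF^\perp=\langle\del_{u_1},\dots,\del_{u_m}\rangle\subset\cF$. We now apply $\varpi_*$ to
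\begin{equation}\label{eqn:W}
	W(X,Y)Z=R(X,Y)Z-\sP(Y,Z)X+\sP(X,Z)Y-g_\tau(Y,Z)\sP^\sharp X+g_\tau(X,Z)\sP^\sharp Y
\end{equation}
and use~\eqref{eqn:Rx} and~\eqref{eqn:Rhat}. The terms containing $S$ cancel, and we obtain part~(i).

As an endomorphism in $Z$, the first line of~\eqref{eqn:Wbar} is trace-free. The second line has trace $-(m+1)\Omega(X,Y)$. This is part~(ii).

By part~(i), the skew-adjoint endomorphism $W(X,Y)$ preserves $\cF$, and hence the flag $\cF^\perp\subset\cF\subset TM$. It acts on $TM/\cF$ by $\overline W(\varpi_*X,\varpi_*Y)$, and on the dual space $\cF^\perp$ by minus the transpose of this map. For $Z\in\cF$, equations~\eqref{eqn:Ry} and~\eqref{eqn:W} give $dy^a(W(X,Y)Z)=0$. So it acts by zero on $\cF/\cF^\perp$. Part~(iii) follows.\qed

\subsection{Finalising the proof of Theorem~\ref{thm:main}}

Let $B=S^2$, let $\Omega$ be the area form of $h$, and let $E=\RR^{p-2,q-2}$. The integral of $\Omega$ equals the length $4\pi$ of the structure group. Hence $\Omega$ is the curvature of a connection $\theta$ on a circle bundle of Euler number $\pm1$, whose total space is $P=S^3$. We let $g_h$ be the resulting metric $g$. It is analytic and has signature $(p,q)$.

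The manifold $M$ is the sphere bundle of a vector bundle of rank $p+q-2$ over $S^3$. Every vector bundle over $S^3$ is trivial, so $M\cong S^3\times S^{p+q-3}$. Claim~(i) follows from Proposition~\ref{prop:weyl}(ii), and claim~(ii) from Proposition~\ref{prop:extension}.\qed

\subsection{Finalising the proof of Theorem~\ref{thm:pi1}}

It is classical that the given group is the fundamental group of a closed smooth 4-manifold $B_0$. Let $B=B_0\,\#\,\CC\mathbb P^2$. Let $P\to B$ be a circle bundle whose Euler class takes the value $1$ on a line $\CC\mathbb P^1$ in the second summand. In the exact sequence
\[
	\pi_2(B)\to\pi_1(S^1)\to\pi_1(P)\to\pi_1(B)\to1
\]
the first map is then onto, so $\pi_1(P)\cong\pi_1(B_0)$.

Choose an analytic structure and an analytic Riemannian metric $h$ on $B$, which is possible by the theorems of Whitney and of Morrey and Grauert. Choose $\theta$ such that $\Omega$ is harmonic. Then $\Omega$ is analytic and not identically zero, hence non-zero on a dense set. Finally, take $E=\RR^{p-4,q-4}$. The fibres of $M\to P$ are spheres of dimension at least $5$, so $\pi_1(M)\cong\pi_1(B_0)$. Propositions~\ref{prop:extension} and~\ref{prop:weyl}(ii) complete the proof.\qed

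\section{Proof of Theorem~\ref{thm:group} (the full conformal group)}\label{sec:group}

Here $m=2$ and $\Omega$ is the area form of $h$. We show in two steps that the extensions in Proposition~\ref{prop:extension} generate the conformal group.

\begin{lemma}\label{la:descends}
	Every conformal diffeomorphism $f\colon(M,g_h)\to(M,g_{h'})$ covers an orientation-preserving isometry $\bar f\colon(S^2,h)\to(S^2,h')$.
\end{lemma}

\begin{lemma}\label{la:vertical}
	Every conformal transformation of $(M,g_h)$ that covers the identity of $S^2$ is the extension of a homothety $\lambda A$ of $E$.
\end{lemma}

\subsection{Proof of Lemma~\ref{la:descends}}

Let $K$ be the Gau{\ss} curvature of $h$, and let $J$ be the rotation by a positive right angle. On a surface,
\[
	\Ric^h(Y,Z)X-\Ric^h(X,Z)Y=R^h(X,Y)Z=-K\,\Omega(X,Y)JZ
\]
and $\Omega(Y,Z)X-\Omega(X,Z)Y=-\Omega(X,Y)Z$. Thus~\eqref{eqn:Wbar} becomes
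\[
	\overline W(X,Y)=-\Omega(X,Y)\big(\tfrac32\,\mathrm{Id}+cKJ\big)\,,\qquad c=\tfrac{n-4}{n-2}\in(0,1)\,.
\]
Proposition~\ref{prop:weyl}(iii) then gives
\begin{equation}\label{eqn:WW}
	\tr\big(W(X,Y)W(X',Y')\big)=(9-4c^2K^2)\,\Omega(X,Y)\,\Omega(X',Y')\,.
\end{equation}
By the Gau{\ss}--Bonnet theorem, $K=1$ at some point. So the analytic function $9-4c^2K^2$ is non-zero on a dense open set. Wherever the conformally invariant tensor~\eqref{eqn:WW} is non-zero, its kernel is $\cF$. By continuity, $f$ maps the distribution $\cF$ of $g_h$ to that of $g_{h'}$ everywhere. The fibres of $\varpi$ are connected, so $f$ covers a diffeomorphism $\bar f$ of $S^2$.

By Proposition~\ref{prop:weyl}(i), $\bar f$ maps $\overline W$ to the corresponding tensor of $h'$. Taking traces, we find $\bar f^*\Omega'=\Omega$, where $\Omega'$ is the area form of $h'$.

By~\eqref{eqn:hessians}, geodesics of $g_\tau$ project to geodesics of $\hat\nabla$, and hence to unparametrised geodesics of~$h$. Every non-zero tangent vector of $S^2$ has a null lift: take any lift and add a suitable vector from $\cF^\perp$. Since conformal maps preserve unparametrised null geodesics, $\bar f$ is a projective map. The Christoffel symbols of $\bar f^*h'$ and $h$ therefore differ by $\delta^l_i\Upsilon_j+\delta^l_j\Upsilon_i$ for some 1-form $\Upsilon$. Both connections preserve $\Omega$, so $\Upsilon=0$.

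Thus $\bar f^*h'$ is parallel for $h$. As $h$ is not flat, its holonomy group is $SO(2)$, and $\bar f^*h'$ is a constant multiple of $h$. The area forms agree, so $\bar f^*h'=h$.\qed

\subsection{Proof of Lemma~\ref{la:vertical}}

Let $f$ be such a transformation. We use the notation of Section~\ref{sec:local}. Since $N_\sigma$ is simply connected, $f$ lifts to a diffeomorphism $F$ of $N_\sigma$ with $F^*x^i=x^i$ and $F^*g_\tau=e^{2\phi}g_\tau$.

By~\eqref{eqn:hessians}, $F$ preserves the Hessian of $x^l$. So $x^l$ has the same Hessian for $g_\tau$ and for $e^{2\phi}g_\tau$, which means
\[
	d\phi\otimes dx^l+dx^l\otimes d\phi=g_\tau(d\phi,dx^l)\,g_\tau\,.
\]
The left-hand side has rank at most $2<n$. Hence both sides vanish, and $\phi$ is constant. After composing with a map~\eqref{eqn:lift}, we may assume that $F$ is an isometry.

Then $F$ preserves the gradients $\del_{u_i}$ of the functions $x^i$. The $u$-planes in $N_\sigma$, punctured or not, are connected. Therefore
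\[
	F(x,u,y)=\big(x,\ u+\beta(x,y),\ \gamma(x,y)\big)
\]
with smooth maps $\beta,\gamma$ on $U\times E$. We substitute this into~\eqref{eqn:walker}. The terms $dy^ady^b$ show that $\gamma(x,\cdot)$ is a local isometry of $E$. So $\gamma=A(x)y+b(x)$ with $A(x)\in O(E)$. The terms $dy^adx^i$ give
\begin{equation}\label{eqn:mixed}
	\frac{\del\beta_i}{\del y^a}+\Big\langle A\varepsilon_a,\ \frac{\del A}{\del x^i}\,y+\frac{\del b}{\del x^i}\Big\rangle=0\,,
\end{equation}
where $\varepsilon_a$ is the coordinate basis of $E$. The integrability condition of~\eqref{eqn:mixed} says that the skew-adjoint endomorphism $A^{-1}\del_{x^i}A$ is self-adjoint. So $A$ is constant. After a further composition with~\eqref{eqn:lift}, we have $A=\mathrm{Id}$.

The formula for $F$ now defines a bijection of $U\times\RR^2\times E$. It maps $N_\sigma$ onto itself, so it preserves the complement $\{u=0,\,y=0\}$. This gives $b=0$ and $\beta(x,0)=0$, and then $\beta=0$ by~\eqref{eqn:mixed}.

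We have shown that $f$ agrees on an open set with the extension of a homothety of $E$. In dimension at least three a conformal transformation is determined by its 2-jet at a point, so the two agree on $M$.\qed

\subsection{Finalising the proof of Theorem~\ref{thm:group}}

Lemma~\ref{la:descends} proves the second claim. It also provides a homomorphism $\Conf(M,g_h)\to\Iso^+(S^2,h)$. By Lemma~\ref{la:vertical} and Proposition~\ref{prop:extension}(i), its kernel is $S^1\times O(p-2,q-2)$.

Over a simply connected base, a circle bundle with connection is determined up to isomorphism by its curvature. Every element of $\Iso^+(S^2,h)$ preserves $\Omega$, and thus lifts to an automorphism of $(P,\theta)$. By Proposition~\ref{prop:extension}(ii), the homomorphism is onto.\qed

\section{Proof of Theorem~\ref{thm:CR} (CR manifolds)}\label{sec:CR}

The scheme is the same, with a holomorphic flow in place of $\Phi$ and a defining function in place of~$G$.

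\subsection{The hypersurface}

Let $k=p+q-2$, and let $\langle\cdot,\cdot\rangle$ be a Hermitian form of signature $(p-1,q-1)$ on $\CC^k$. Consider
\[
	N=\{(z,w,y)\in\CC^2\times\CC^2\times\CC^k\ :\ z\neq0,\ (w,y)\neq0\}
\]
with the holomorphic action of $\CC$ given by
\[
	\Phi_t(z,w,y)=(e^{it}z,\ e^{(2+i)t}w,\ e^ty)\,.
\]
For $t=a+ib$, the Euclidean norms of $z$, $w$ and $y$ are multiplied by $e^{-b}$, $e^{2a-b}$ and $e^a$. Choosing first $b$ and then $a$, we see that each point is moved into $S^3\times S^{2k+3}$ by exactly one $t$, and that the orbits are transverse to this submanifold. So $X=N/\CC$ is a compact complex manifold. It is of the type studied in~\cite{CE,LN}.

Define the analytic function
\[
	\rho=\re\big(|z|^{2i-2}\,(w_1\bar z_1+w_2\bar z_2)\big)+\langle y,y\rangle\,.
\]
Under $\Phi_t$, the factor $w_1\bar z_1+w_2\bar z_2$ is multiplied by $e^{2a-2b+2ib}$, and $|z|^{2i-2}$ by $e^{2b-2ib}$. Hence $\rho\circ\Phi_t=e^{2a}\rho$. The derivative of $\rho$ with respect to $w$ vanishes nowhere. Therefore $M=\{\rho=0\}/\CC$ is a closed analytic real hypersurface of $X$.

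To identify $M$, normalise $|z|=1$ and write $w=\mu z+\nu\,(-\bar z_2,\bar z_1)$. The equation $\rho=0$ becomes $\re\mu=-\langle y,y\rangle$. Its solutions in $N$ are parametrised by $z\in S^3$ and $(\im\mu,\nu,y)\in\RR^{2k+3}\setminus\{0\}$. The remaining real flow multiplies $|\im\mu|$, $|\nu|$ and $|y|$ by $e^{2a}$, $e^{2a}$ and $e^a$. We conclude that
\[
	M\cong S^3\times S^{2k+2}=S^3\times S^{2(p+q)-2}\,.
\]

\subsection{The Levi form}

The group $U(2)$, acting on $z$ and $w$ simultaneously, commutes with $\Phi$ and preserves $\rho$. It thus suffices to consider points with $z=(1,0)$. Near them, the transversal $z=(1,\zeta)$ provides holomorphic coordinates $(\zeta,w,y)$ on $X$, in which
\[
	\rho=\re\big(w_1+w_2\bar\zeta+(i-1)|\zeta|^2w_1\big)+\langle y,y\rangle+O(|\zeta|^3)\,.
\]
At $\zeta=0$ we have $\del\rho/\del w_1\neq0$, so $d\zeta$, $dw_2$ and $dy$ are coordinates on the complex tangent space of $M$. The Levi form is
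\[
	\re(dw_2\,d\bar\zeta)+\re\big((i-1)w_1\big)\,|d\zeta|^2+\langle dy,dy\rangle\,.
\]
The first two terms have signature $(1,1)$ for every value of $w_1$. So $M$ has Levi signature $(p,q)$.

\subsection{Finalising the proof of Theorem~\ref{thm:CR}}

Write $\langle y,y\rangle=2\re(y_+\bar y_-)+\langle y',y'\rangle$, and define $A_t$ by~\eqref{eqn:At} for real $t$. The biholomorphisms $(z,w,y)\mapsto(z,e^{-2t}w,A_ty)$ commute with $\Phi$ and multiply $\rho$ by $e^{-2t}$. They induce a flow of CR automorphisms of $M$. In the coordinates above, this flow fixes the point $\zeta=0$, $w=0$, $y=(1,0,0)$ of $M$, and it multiplies the contact form $i\del\rho$ by $e^{-2t}$. Hence it is essential.

Suppose that a non-empty open subset of $M$ is CR flat. By analyticity, the Chern--Moser curvature then vanishes identically. So $M$ is locally CR equivalent to the hyperquadric
\[
	\mathcal Q=(S^{2p+1}\times S^{2q+1})/S^1\subset\CC\mathbb P^{p+q+1}\,,
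\]
whose local CR automorphisms extend to global ones~\cite{CM}. Since $M$ is simply connected, a local equivalence continues to a local diffeomorphism $M\to\mathcal Q$. This is a covering, because $M$ is closed. But $\pi_2(M)=0$, whereas $\pi_2(\mathcal Q)\cong\ZZ$. This contradiction completes the proof.\qed

\section{Final remarks}

We have seen that simple connectedness and analyticity do not force a closed manifold with an essential conformal or CR flow to be flat. The flow of Theorem~\ref{thm:main} is homothetic for each local metric $g_\tau$, just as on a Hopf manifold. However, these metrics differ by functions on the base rather than by constants, and the obstruction to gluing them is no longer carried by the fundamental group.

Our method does not reach the lowest signatures. The base has to carry a circle bundle with non-zero curvature, which uses up the signature $(2,2)$, and the flat factor has to be indefinite. We therefore make no claim about simply connected manifolds of signature $(2,q)$, about the Lorentzian Lichnerowicz conjecture, or about closed CR manifolds of Levi signature $(1,q)$.

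\end{document}
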